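\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ber}{\operatorname{Ber}}

\begin{document}

\begin{center}
{\Large\bf List Decoding below the Critical Rate:\\[2pt]
Optimality of Random Coding for Every List Size}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The reliability function of list decoding is studied, where the decoder outputs a fixed number $L\geq2$ of messages and makes an error if the transmitted message is not among them. The objective is to find the best exponent of the error probability at a given rate. This exponent has been known at rate zero and at rates above a critical rate that depends on $L$. It is shown here that the random coding exponent is also exact on an interval immediately below the critical rate. The result holds for every $L$ and every binary-input symmetric channel that is neither useless nor noiseless, including the binary symmetric and binary erasure channels. For asymmetric binary-input channels it holds for each fixed code composition. The converse constructs many $(L+1)$-tuples of confusable codewords, adding one codeword at a time by a linear programming argument in a product of Johnson spaces.
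\end{abstract}

\section{Introduction}

In list decoding, introduced by Elias \cite{elias}, the receiver observes a noisy codeword and outputs a list of $L$ candidate messages. At rates below capacity, the probability that the list misses the transmitted message can be made exponentially small in the blocklength. The best exponent $E_L(R)$ at rate $R$ is the reliability function of list decoding. The random coding and sphere packing bounds determine it when $R$ is at least a critical rate $R_L$ \cite{elias,sgb,gallager}. Below $R_L$ the two bounds separate, and the random coding bound continues as a straight line of slope $-L$.

In this work we ask whether any code can improve on this straight line. For binary-input symmetric channels and every $L\geq 2$, we prove that no code can do so on an interval of rates ending at $R_L$.

\subsection{Related Work}

Random coding and expurgated exponents for lists of fixed size are reviewed and extended in \cite{merhav}. The exponent at rate zero was found by Blinovsky \cite{blinovsky}; see Bondaschi and Dalai \cite{bondaschi} for a simpler proof. Upper bounds at positive rates below $R_L$ follow by joining this value to the sphere packing curve with a straight line, as in \cite{sgb}. To our knowledge, for $L\geq2$ the value of $E_L(R)$ has not been determined at any rate in $(0,R_L)$ on any binary symmetric channel with crossover probability in $(0,1/2)$.

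The closest work concerns ordinary decoding, $L=1$. Barg and McGregor \cite{bm} proved that random coding is optimal on an interval below the critical rate for a range of binary symmetric channels, and Burnashev \cite{burnashev} enlarged the known region. These results rest on lower bounds for the distance distribution \cite{kl,litsyn}, obtained from Delsarte's inequalities \cite{delsarte} and the polynomials of McEliece, Rodemich, Rumsey and Welch (MRRW) \cite{mrrw}. Linear programming has also been used to bound the combinatorial list decoding radius, for $L=2$ in \cite{abl} and for odd $L$ in \cite{polyanskiy}.

The present problem has two further difficulties. First, a list error involves $L+1$ codewords, while the distance distribution describes only pairs. Second, finding one close tuple is not enough. To match the random coding exponent, one must count the tuples and the outputs that confuse them, with no loss in the exponent.

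We use three earlier ideas. Restricting a code to the words that have a given joint type with an auxiliary output is the Elias--Bassalygo argument; it underlies the bound on the reliability function in \cite{somekh}. Extracting a nearly exchangeable tuple from a large family is the method of \cite{komlos,blinovsky,bondaschi}. Our polynomial kernel is the one in \cite{mrrw}.

\subsection{Main Contributions}

The first contribution is an extremal property of random families of words (Proposition~\ref{prop:main}). For a sufficiently weak test channel, no family of the appropriate size has exponentially fewer outputs matching $L+1$ of its words than a random family has. The main step is a Cauchy--Schwarz inequality that duplicates the last word of a tuple and remains valid when the two copies are required to differ.

The second contribution is a converse for list decoding on binary-input channels (Theorem~\ref{thm:converse}). It extends each nondegenerate sphere packing point to the left by a segment of slope $-L$.

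The third contribution is the exact value of $E_L(R)$ on an interval below $R_L$ for symmetric channels (Theorem~\ref{thm:exact}), and its analogue for constant composition codes on general binary-input channels (Corollary~\ref{cor:cc}). The length of the interval depends on the channel and on $L$. We prove that it is positive, and we do not determine $E_L(R)$ at all lower rates.

\subsection{Paper Organization}

Section~\ref{sec:model} defines the problem. Section~\ref{sec:crowded} states the extremal property, and Section~\ref{sec:asym} derives the error exponents from it. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

\section{Problem Model}\label{sec:model}

Let $W$ be a memoryless channel with input alphabet $\{0,1\}$ and finite output alphabet $\cY$. Fix $L\geq2$ and put $m=L+1$. A code of length $n$ is a family $x_1,\ldots,x_M\in\{0,1\}^n$, with repetitions allowed. A decoder assigns to each $y\in\cY^n$ a list $\mathcal L(y)\subseteq\{1,\ldots,M\}$ of size at most $L$. The error probability is
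\begin{equation}\label{eq:pe}
P_e=\frac1M\sum_{i=1}^M\ \sum_{y:\,i\notin\mathcal L(y)}W^n(y|x_i).
\end{equation}
Let $P_e^*(n,R)$ be its minimum over codes with $M=\lceil e^{nR}\rceil$ and over decoders, and define
\[
E_L(R)=\limsup_{n\to\infty}-\frac1n\log P_e^*(n,R).
\]
For an input distribution $P$, let $E_L(R,P)$ be the supremum of $\limsup-\frac1n\log P_e$ over sequences of codes and decoders such that $\frac1n\log M\to R$ and all codewords have a common type $P_n\to P$.

The channel is \emph{symmetric} if there is an involution $y\mapsto\bar y$ of $\cY$ with $W(y|1)=W(\bar y|0)$. In this case we set
\[
E_0(\rho)=-\log\sum_y\Big(\tfrac12W(y|0)^{\frac1{1+\rho}}+\tfrac12W(y|1)^{\frac1{1+\rho}}\Big)^{1+\rho},
\qquad R_L=E_0'(L).
\]
We use the following two random coding bounds:
\begin{align}
E_L(R)&\geq E_0(L)-LR &&\text{for symmetric $W$ \cite[Problem 5.20]{gallager}},\label{eq:rc}\\
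E_L(R,P)&\geq\min_V\big\{D(V\|W|P)+L\,[I(P,V)-R]^+\big\}&&\text{for any $W$ \cite{merhav}}.\label{eq:rcc}
\end{align}
Here $V$ ranges over channels from $\{0,1\}$ to $\cY$, $D(V\|W|P)$ is the conditional divergence, and $I(P,V)$ is the mutual information.

\subsection{Notation}

Logarithms are natural. We write $h(\cdot)$ for the binary entropy, $d(\cdot\|\cdot)$ for the binary divergence, and $\Ber(p)$ for the Bernoulli law. A binary word is identified with its support, so $|x|$ is its weight. We denote by $G_p(u)$ the mutual information between two $\Ber(p)$ variables with covariance $u$.

A pair of strings is \emph{$\gamma$-typical} for a law $\pi$ if its joint type is within $\gamma$ of $\pi$ in every entry and vanishes wherever $\pi$ does. We use the standard counting estimates of the method of types \cite{ck}. Whenever a conditional law is approximated by conditional types, its zero entries are kept equal to zero.

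We abbreviate positive semidefinite to PSD. Nonnegative combinations, limits and pointwise products of PSD kernels are PSD.

\section{Lower Bounds on the Number of Crowded Outputs}\label{sec:crowded}

Fix $p_0\in(0,1)$ and $p_1\in[0,1]$ with $p_1\neq p_0$. For small $\theta>0$, let $(X,Z)$ be a pair of bits with
\[
\mP(Z=1)=\theta,\qquad \mP(X=1|Z=0)=p_0,\qquad \mP(X=1|Z=1)=p_1,
\]
and put
\[
p=(1-\theta)p_0+\theta p_1,\qquad I_\theta=I(X;Z),\qquad r=\theta^{3/2}.
\]
Note that $I_\theta\geq\theta\, d(p_1\|p)$, so $r$ is much smaller than $I_\theta$ when $\theta$ is small.

Consider a sequence of lengths $N\to\infty$ and families $S_N$ of words in $\{0,1\}^N$, with repetitions allowed. We call the sequence \emph{admissible} if all members of $S_N$ have the same weight $w_N$, with $w_N/N\to p$, and $\frac1N\log|S_N|\to r$. Fix $\gamma>0$. A string $z\in\{0,1\}^N$ is \emph{crowded} if $(x,z)$ is $\gamma$-typical for the law of $(X,Z)$ for at least $m$ members $x$ of $S_N$. Let $\cZ_N$ be the set of crowded strings.

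\begin{proposition}\label{prop:main}
There is $\theta_0=\theta_0(p_0,p_1,m)>0$ such that, for every $\theta\in(0,\theta_0)$, every $\gamma>0$ and every admissible sequence,
\begin{equation}\label{eq:crowded}
\liminf_{N\to\infty}\frac1N\log|\cZ_N|\geq h(\theta)-m(I_\theta-r).
\end{equation}
\end{proposition}

The right side is the value for a random family, as $\gamma\to0$. There are about $e^{Nh(\theta)}$ relevant strings $z$, and each matches $m$ random members with probability about $e^{-Nm(I_\theta-r)}$. Jensen's inequality does not prove \eqref{eq:crowded}, because the $m$-th moment of the number of matches can be dominated by tuples that repeat a member.

The proof has two cases. For $U\subseteq\{1,\ldots,N\}$, call a member $x$ \emph{$\delta$-biased on $U$} if
\[
\big||x\cap U|-p|U|\big|>\delta N.
\]
The sequence is \emph{$\delta$-spread} if there is a constant $K$ such that, for all large $N$ and all $U$, at most $K$ members of $S_N$ are $\delta$-biased on $U$.

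\subsection{Clustered Families}

\begin{lemma}\label{lem:cluster}
For every $\delta>0$ the following holds for all sufficiently small $\theta$. If an admissible sequence is not $\delta$-spread, then \eqref{eq:crowded} holds along a subsequence.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cluster}.
\end{proof}

In this case one positively correlated $m$-tuple already produces enough crowded strings.

\subsection{Spread Families}

\begin{lemma}\label{lem:spread}
There is $\delta=\delta(p_0,p_1,m)>0$ such that the following holds for all sufficiently small $\theta$. If an admissible sequence is $\delta$-spread, then \eqref{eq:crowded} holds along a subsequence.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:spread}.
\end{proof}

Here the tuples are built one word at a time. We show that the exponent of the number of pairs (string $z$, matching $j$-tuple) is convex in $j$ along a suitable chain of joint types. Each step costs $O(\theta^2\log(1/\theta))$ of the available rate, so the rate $r=\theta^{3/2}$ suffices for $m$ distinct words.

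\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $\delta$ from Lemma~\ref{lem:spread}, and take $\theta_0$ small enough for both lemmas. Every subsequence is admissible, so one of the lemmas gives a further subsequence along which \eqref{eq:crowded} holds. This proves the bound on the lower limit.
\end{proof}

\section{Asymptotic Analysis}\label{sec:asym}

\subsection{Upper Bound on the Error Exponent}

Let $P(0),P(1)>0$, and let $(X,Y)$ have law $P\times V$. We call $V$ \emph{nondegenerate} if there are outputs $y_0,y_1$ of positive probability whose posteriors $p_i=\mP(X=1|Y=y_i)$ satisfy $0<p_0<1$ and $p_1\neq p_0$.

\begin{theorem}\label{thm:converse}
Let $W$ be a binary-input channel, let $P(0),P(1)>0$, and let $V$ be nondegenerate with $D(V\|W|P)<\infty$. There is $\eta>0$ such that, for $I(P,V)-\eta<R<I(P,V)$,
\begin{equation}\label{eq:converse}
E_L(R,P)\leq D(V\|W|P)+L\big(I(P,V)-R\big).
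\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

The proof degrades the output of $V$ slightly, until the rate exceeds the mutual information by a small amount. A typical degraded output then matches exponentially many codewords. Proposition~\ref{prop:main} counts the ways of undoing the degradation that leave at least $L+1$ of these codewords matched.

\subsection{Optimality of Random Coding}

\begin{theorem}\label{thm:exact}
Let $W$ be a binary-input symmetric channel with capacity in $(0,\log2)$, and let $L\geq2$. There is $\eta>0$ such that
\[
E_L(R)=E_0(L)-LR\qquad\text{for }R_L-\eta<R<R_L.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:rc}, only the upper bound is needed. Let $P$ be uniform. We first show that $E_L(R)\leq E_L(R,P)$. By symmetry, adding a fixed word to all codewords modulo $2$ does not change the optimal error probability. Under a uniformly random translation, each codeword has weight within $\sqrt n$ of $n/2$ with probability at least $3/4$. Hence some translate has a subcode of size at least $M/(2n+2)$ whose words have a common weight in this range. Its error probability is at most $2n+2$ times that of the original code, which proves the claim.

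Now put
\[
a(y)=\tfrac12\sum_xW(y|x)^{1/m},\qquad V(y|x)=e^{E_0(L)}\,W(y|x)^{1/m}a(y)^L .
\]
The two row sums of $V$ have average one and are equal by symmetry, so $V$ is a channel. Its output law is $e^{E_0(L)}a(y)^m$. Substitution gives
\[
D(V\|W|P)+L\,I(P,V)=E_0(L),\qquad
I(P,V)=\mE\log\frac{W(Y|X)^{1/m}}{a(Y)}=E_0'(L).
\]
The posterior odds at $y$ are $(W(y|1)/W(y|0))^{1/m}$. They are finite and nonzero for some $y$ because the capacity is less than $\log 2$, and they are not constant because the capacity is positive. Thus $V$ is nondegenerate, and Theorem~\ref{thm:converse} applies.
\end{proof}

\begin{corollary}\label{cor:cc}
Let $W$ be a binary-input channel whose rows are neither equal nor disjointly supported, and let $P(0),P(1)>0$. Let $V_P$ minimize $D(V\|W|P)+L\,I(P,V)$. There is $\eta>0$ such that, for $I(P,V_P)-\eta<R<I(P,V_P)$,
\[
E_L(R,P)=D(V_P\|W|P)+L\big(I(P,V_P)-R\big).
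\]
\end{corollary}
\begin{proof}
The lower bound follows from \eqref{eq:rcc}. For the upper bound it suffices to check that $V_P$ is nondegenerate. Recall that $I(P,V)=\min_\Phi D(V\|\Phi|P)$, where $\Phi$ ranges over output laws. For fixed $\Phi$, the minimum of $D(V\|W|P)+L\,D(V\|\Phi|P)$ over $V$ equals
\[
-m\sum_xP(x)\log\sum_yW(y|x)^{1/m}\Phi(y)^{L/m},
\]
and is attained only at $V(y|x)\propto W(y|x)^{1/m}\Phi(y)^{L/m}$. Since $L/m<1$, a minimizing $\Phi$ is positive at every output that $W$ can produce. The posterior odds under $V_P$ are therefore a positive constant times $(W(y|1)/W(y|0))^{1/m}$, and nondegeneracy follows from the assumption on the rows.
\end{proof}

\section{Examples}\label{sec:examples}

For the binary symmetric channel with crossover probability $\epsilon\in(0,1/2)$, put $\Sigma=\epsilon^{1/m}+(1-\epsilon)^{1/m}$. The critical rate is $R_L=\log2-h(\epsilon^{1/m}/\Sigma)$, and on an interval below it
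\[
E_L(R)=L(\log2-R)-(L+1)\log\Sigma .
\]
For the binary erasure channel with erasure probability $\epsilon\in(0,1)$, the critical rate is
\[
R_L=\frac{(1-\epsilon)\log 2}{2^L\epsilon+1-\epsilon},
\]
and on an interval below it
\[
E_L(R)=-\log\big(\epsilon+2^{-L}(1-\epsilon)\big)-LR .
\]

\section{Conclusions}\label{sec:con}

We determined the reliability function of list decoding on an interval below the critical rate, for every list size and every nontrivial binary-input symmetric channel. Although list errors involve $L+1$ codewords, inequalities for pairs were sufficient once they were applied conditionally on the codewords already chosen.

Two questions remain. The first is how far the interval extends; our argument is local, and random coding is not optimal near rate zero. The second is the case of larger input alphabets, where the joint type of two words of the same composition is no longer described by a single overlap.

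\appendix
\bigskip
\noindent{\Large\textbf{Appendix}}

\section{A Useful Lemma}\label{app:hahn}

On the Johnson space $\{x\in\{0,1\}^N:|x|=w\}$, define the centered overlap
\[
u(x,x')=\frac{|x\cap x'|}{N}-\frac{w^2}{N^2}.
\]
It is a PSD kernel, being a multiple of the inner product of the centered words. The next lemma collects the properties that we need of the MRRW kernel \cite{mrrw}.

\begin{lemma}\label{lem:hahn}
For every compact $\mathcal K\subset(0,1)$ there are $c,C,\zeta_0>0$ with the following property. Let $w/N\to p\in\mathcal K$ and $\zeta\in(0,\zeta_0)$. For large $N$ there are polynomials $Q=Q_N$ and numbers $\zeta_N\to\zeta$ such that:
\begin{enumerate}
\item[(a)] the kernels $Q(u)$, $(u-\zeta_N)Q(u)$ and $Q(u)^2-1$ are PSD;
\item[(b)] $Q(u(x,x'))^2\leq\exp\big(CN\zeta^2\log(1/\zeta)\big)$ for all $x,x'$;
\item[(c)] if $u_N$ are values of the overlap and $u_N\to v\in[\zeta,p(1-p))$, then
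\[
\limsup\frac1N\log Q(u_N)^2\leq G_p(\zeta)+G_p'(\zeta)(v-\zeta)-\frac{c\,\zeta(v-\zeta)^2}{v+\zeta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=1-p$. In this proof $\mP$ and $\mE$ refer to the law of $u(x,x')$ for independent uniform $x,x'$. Let $\phi_0,\phi_1,\ldots$ be its orthonormal polynomials, with positive leading coefficients. These are Hahn polynomials, and we use two standard facts. First \cite{delsarte}, for $j\leq\min(w,N-w)$ the kernel $\phi_j(u)$ is PSD, and
\[
\phi_j(u(x,x))^2=\binom Nj-\binom N{j-1}.
\]
Second \cite[Section 9.5]{kls}, $u\phi_j=b_j\phi_{j+1}+a_j\phi_j+b_{j-1}\phi_{j-1}$, where $Na_j=A_0-A_j-C_j$, $Nb_j=\sqrt{A_jC_{j+1}}$, and
\[
A_j=\frac{(N+1-j)(N-w-j)(w-j)}{(N+1-2j)(N-2j)},\qquad
C_j=\frac{j(N-w+1-j)(w+1-j)}{(N+2-2j)(N+1-2j)}.
\]

\textbf{\emph{Construction.}} For small $\kappa\geq0$, write $s=\sqrt{\kappa(1-\kappa)}$. As $j/N\to\kappa$, the coefficients converge uniformly to
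\[
a(\kappa)=\frac{s^2(1-4pq)}{1-4s^2}\geq0,\qquad b(\kappa)=\frac{s(pq-s^2)}{1-4s^2}.
\]
The function $a(\kappa)+2b(\kappa)=(2pqs+s^2)/(1+2s)$ is strictly increasing. Choose $\kappa$ so that it equals $\zeta$. Then $\kappa/\zeta^2$ is bounded above and away from zero, uniformly in $p\in\mathcal K$ and small $\zeta$.

Let $k=\lfloor\kappa N\rfloor$, and let $\mathsf J$ be the tridiagonal matrix of the recurrence on the indices $0,\ldots,k$. Let $\zeta_N$ be its largest eigenvalue, and let $(e_0,\ldots,e_k)$ be the corresponding unit eigenvector with positive entries. By Gershgorin's theorem, all eigenvalues lie in $[-\zeta-o(1),\zeta+o(1)]$. A test vector that is constant on the last $\lfloor\sqrt N\rfloor$ indices shows that $\zeta_N\to\zeta$. Define $Q=\sum_{j\leq k}e_j\phi_j$. Then
\begin{equation}\label{eq:Q}
\mE Q^2=1,\qquad (u-\zeta_N)Q=b_ke_k\,\phi_{k+1}.
\end{equation}

\textbf{\emph{Parts (a) and (b).}} The first two kernels in (a) are PSD by construction. The kernel $Q^2$ is PSD, and by symmetry all its row averages equal one. So $Q^2-1$ is obtained by removing a spectral component, and is PSD. Also, $|Q|$ is largest on the diagonal, where Cauchy--Schwarz gives $Q^2\leq\binom Nk\leq e^{Nh(\kappa)}$. This proves (b).

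\textbf{\emph{Part (c).}} The largest eigenvalue of the matrix on the indices $0,\ldots,k+1$ also tends to $\zeta$. Testing this matrix with $(e_0,\ldots,e_k,\varepsilon)$ gives $2\varepsilon b_ke_k\leq o(1)+O(\varepsilon^2)$ for each fixed $\varepsilon>0$. Hence $b_ke_k\to0$, and \eqref{eq:Q} gives $\mE(u-\zeta_N)^2Q^2\to0$. There are at most $N+1$ values of the overlap, so there are values $u_N^*\to\zeta$ with $Q(u_N^*)^2\,\mP(u_N^*)\geq1/(2N+2)$. On the other hand, $Q(u)^2\,\mP(u)\leq1$ for every value $u$, and $\mP(u_N)=\exp(-NG_p(v)+o(N))$ when $u_N\to v$. This already proves (c) for $v=\zeta$.

By \eqref{eq:Q}, the $k$ zeros $\xi$ of $Q$ are the other eigenvalues of $\mathsf J$, so they lie in $[-\zeta-o(1),\zeta_N]$. Thus $g_N=\frac1N\log Q^2$ is increasing and concave to the right of $\zeta_N$. Fix $v\in(\zeta,pq)$. For large $N$ we have $|v-\xi|\geq|u_N^*-\xi|$ for every zero $\xi$, so $g_N(v)\geq g_N(u_N^*)$. Comparing also with the first value of the overlap above $v$, we obtain
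\[
G_p(\zeta)-o(1)\leq g_N(v)\leq G_p(v)+o(1).
\]
Every subsequence therefore has a further subsequence along which $g_N$ converges locally uniformly on $(\zeta,pq)$. The limit $g$ satisfies $G_p(\zeta)\leq g\leq G_p$. Moreover,
\[
g_N''(v)=-\frac2N\sum_\xi\frac1{(v-\xi)^2}\leq-\frac{2\kappa}{(v+\zeta)^2}+o(1).
\]
Put $t=(v-\zeta)/(2\zeta)$. It follows that $g(v)+2\kappa(t-\log(1+t))$ is concave in $v$. Its right limit at $\zeta$ is $G_p(\zeta)$, and its right derivative there is at most $G_p'(\zeta)$, because $g\leq G_p$. Hence it lies below the tangent to $G_p$ at $\zeta$. Finally,
\[
2\kappa\big(t-\log(1+t)\big)\geq\frac{\kappa t^2}{1+t}=\frac{\kappa(v-\zeta)^2}{2\zeta(v+\zeta)},
\]
and $\kappa$ is at least a constant times $\zeta^2$. This proves (c).
\end{proof}

\section{Proof of Lemma \ref{lem:cluster}}\label{app:cluster}

By complementing all words, we may assume that $p_1>p_0$. Take $\theta\leq1/2$, so that $p_0\leq p\leq(p_0+p_1)/2$. In this appendix, $c$ and $C$ are positive constants that depend only on $p_0,p_1,m,\delta$.

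Along a subsequence there are sets $U_N$ on which a number of members tending to infinity are $\delta$-biased, all in the same direction. Evaluate these members and the indicator of $U_N$ at a uniformly random coordinate. Along a further subsequence, all finite joint types converge to the law of a sequence of bits $\chi,X_1,X_2,\ldots$. Here $\mE X_i=p$, and the covariances $\Cov(X_i,\chi)$ have a common sign and absolute value at least $\delta$.

A subsequence of the $X_i$ converges weakly in $L^2$ to a variable $\Pi\in[0,1]$. We have $\mE\Pi=p$ and $|\Cov(\Pi,\chi)|\geq\delta$, so $\Var\Pi\geq\delta^2$. Let $i_m\to\infty$ along this subsequence, then $i_{m-1}\to\infty$, and so on. By weak convergence, the law of $(X_{i_1},\ldots,X_{i_m})$ tends to
\[
\tau(a)=\mE\,\Pi^{|a|}(1-\Pi)^{m-|a|},\qquad a\in\{0,1\}^m .
\]
A diagonal argument now gives, along a subsequence of lengths, $m$-tuples of distinct members whose joint types converge to $\tau$.

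We claim that there is a law $\nu$ on $\{0,1\}^m$, with all marginals $\Ber(p_1)$, such that
\begin{equation}\label{eq:nu}
\nu\leq C\tau,\qquad D(\nu\|\tau)\leq m\,d(p_1\|p)-c .
\end{equation}

\textbf{\emph{Case 1:}} $p_1=1$. Let $\nu$ be the point mass at $(1,\ldots,1)$. Then \eqref{eq:nu} follows from $\mE\Pi^m\geq(p^2+\delta^2)^{m/2}$.

\textbf{\emph{Case 2:}} $p_1<1$. Let
\[
\Lambda(\lambda)=\log\sum_a\tau(a)e^{\lambda|a|}=\log\mE\big(1+(e^\lambda-1)\Pi\big)^m .
\]
Since $\Lambda'(0)=mp$ and $\Lambda'(\infty)=m$, there is $\lambda>0$ with $\Lambda'(\lambda)=mp_1$. The law $\nu(a)=\tau(a)e^{\lambda|a|-\Lambda(\lambda)}$ is exchangeable, so its marginals are $\Ber(p_1)$. From $\Lambda''\leq m^2/4$ we get $\lambda\geq4(p_1-p)/m$. From
\[
0\leq D(\nu\|\tau)=\lambda mp_1-\Lambda(\lambda)\leq\lambda mp_1-m(\lambda+\log p)
\]
we get $\lambda\leq\log(1/p)/(1-p_1)$, and hence $\nu\leq C\tau$. On this range of $\lambda$, the bound $\Var\Pi\geq\delta^2$ and strong convexity give $\Lambda(\lambda)\geq m\log(1+(e^\lambda-1)p)+c$. Since $\lambda p_1-\log(1+(e^\lambda-1)p)\leq d(p_1\|p)$, this proves \eqref{eq:nu}.

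For small $\theta$, define a law of $(X_1,\ldots,X_m,Z)$ by giving mass $\theta\nu(a)$ to $(a,1)$ and mass $\tau(a)-\theta\nu(a)$ to $(a,0)$. Each pair $(X_i,Z)$ has the law of $(X,Z)$. Bounding the divergence on the event $\{Z=0\}$ by the $\chi^2$ divergence, we get
\[
I(Z;X_1,\ldots,X_m)\leq\theta D(\nu\|\tau)+C\theta^2\leq mI_\theta-c\theta+C\theta^2 .
\]
For small $\theta$ this is at most $m(I_\theta-r)$. Each of our tuples can be completed by
\[
\exp\big(N[h(\theta)-I(Z;X_1,\ldots,X_m)]+o(N)\big)
\]
strings $z$ to joint types that converge to this law. All these strings are crowded for large $N$, which proves the lemma. \qed

\section{Proof of Lemma \ref{lem:spread}}\label{app:spread}

Again assume that $p_1>p_0$. In this appendix, $c$ and $C$ are positive constants that depend only on $p_0,p_1,m$, and not on $\delta$ or $\theta$. We take $\delta$ small, and then $\theta$ small. Let $K$ be the constant in the definition of a $\delta$-spread sequence. We pass to subsequences whenever a limit is needed.

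\subsection*{The Chain of Types}

For $j=1,\ldots,m$, we construct a joint type $\tau_{j,N}$ of $j$ words, whose marginal on the first $j-1$ words is $\tau_{j-1,N}$. Let $T_j$ be the number of ordered $j$-tuples of members with this type, and let $T_0=1$. Write
\[
\tau_j=\lim\tau_{j,N},\qquad t_j=\lim\frac1N\log T_j .
\]
Put $\nu_j=\Ber(p_1)^{\otimes j}$, and define a law $\sigma_j$ of $(X_1,\ldots,X_j,Z)$ by
\[
\sigma_j(a,1)=\theta\nu_j(a),\qquad\sigma_j(a,0)=\tau_j(a)-\theta\nu_j(a).
\]
Let $H_j=H(Z|X_1,\ldots,X_j)$ under $\sigma_j$, and let $H_0=h(\theta)$. Each pair $(X_i,Z)$ has the law of $(X,Z)$. We maintain the following three properties:
\begin{align}
&|\tau_j(a)-\Ber(p)^{\otimes j}(a)|\leq j\delta\quad\text{for all }a\in\{0,1\}^j,\label{eq:i1}\\
&t_j-t_{j-1}\geq r-(j-1)r/(2m),\label{eq:i2}\\
&(t_j+H_j)-(t_{j-1}+H_{j-1})\geq r-I_\theta.\label{eq:i3}
\end{align}
By \eqref{eq:i1}, all entries of $\tau_j$ are at least $c$, so $\sigma_j$ is indeed a probability law. For $j=1$ we take the common type of the members. Then $t_1=r$ and $H_1=h(\theta)-I_\theta$, and all three properties hold. Suppose now that they hold up to some $j<m$.

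\textbf{\emph{Step 1: The target overlaps.}} A $(j-1)$-tuple $\rho$ of type $\tau_{j-1,N}$ divides the coordinates into classes, one for each pattern $a\in\{0,1\}^{j-1}$. Class $a$ has limiting relative size $\alpha_a=\tau_{j-1}(a)\geq c$. (For $j=1$ there is a single class.) Let $S_\rho$ be the set of members that extend $\rho$ to the type $\tau_{j,N}$. In class $a$, all members of $S_\rho$ have the same weight, with limiting density $p_a=\tau_j(a,1)/\alpha_a$. By \eqref{eq:i1}, $|p_a-p|\leq C\delta$.

Under $\sigma_j$, conditionally on $(X_1,\ldots,X_{j-1})=a$, put
\[
\theta_a=\mP(Z=1)=\frac{\theta\nu_{j-1}(a)}{\alpha_a},\qquad
p_a^0=\mP(X_j=1|Z=0),\qquad
\zeta_a=\theta_a(1-\theta_a)(p_1-p_a^0)^2 .
\]
Thus $\zeta_a$ is the covariance of two copies of $X_j$ that are conditionally independent given $Z$. Let $\cA$ be the set of patterns with $\theta_a>0$; this is the set of all patterns unless $p_1=1$. For $a\in\cA$ we have $c\theta\leq\theta_a\leq C\theta$ and $p_1-p_a^0\geq c$, and therefore
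\begin{equation}\label{eq:zeta}
c\theta\leq\zeta_a\leq C\theta .
\end{equation}
Let $Q_a$ and $\zeta_{a,N}$ be given by Lemma~\ref{lem:hahn} for class $a$, with density $p_a$ and parameter $\zeta_a$.

\textbf{\emph{Step 2: Duplicating the last word.}} For $x,x'\in S_\rho$, let $u_a$ be their centered overlap within class $a$, and let $u=(u_a)_a$. The vector $u$ determines the joint type of $(\rho,x,x')$, and it takes polynomially many values. Define
\[
F(u)=\prod_{a\in\cA}Q_a(u_a)^2,\qquad
\mu(u)=F(u)\cdot\#\{(\rho,x,x'):\ x,x'\in S_\rho\text{ have overlaps }u\}.
\]
By Lemma~\ref{lem:hahn}(a), the kernel $F-1$ is PSD on each $S_\rho$. Together with Cauchy--Schwarz, this gives
\begin{equation}\label{eq:mass}
\sum_u\mu(u)\geq\sum_\rho|S_\rho|^2\geq\frac{T_j^2}{T_{j-1}} .
\end{equation}

For $s\in[0,\sqrt N]^{\cA}$, let $\mu_s$ be the probability law proportional to $e^{\langle s,u\rangle}\mu(u)$. For each $a\in\cA$, the kernel $e^{\langle s,u\rangle}F(u)(u_a-\zeta_{a,N})$ is a product of PSD kernels. Its sum over each $S_\rho\times S_\rho$ is therefore nonnegative, and so
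\[
\mE_{\mu_s}u_a\geq\zeta_{a,N}\qquad\text{for all $s$ and all }a\in\cA .
\]
Next, $\frac{\partial}{\partial s_a}\mE_{\mu_s}u_a=\Var_{\mu_s}u_a$ and $|u_a|\leq1$. Averaging over the cube gives a point $s$ with $\sum_{a\in\cA}\Var_{\mu_s}u_a\leq2|\cA|/\sqrt N$. By Chebyshev's inequality, for large $N$ this $\mu_s$ gives probability at least $1/2$ to the event that $u_a\geq\zeta_{a,N}-N^{-1/8}$ for all $a\in\cA$. The tilting factor lies between $e^{-|\cA|\sqrt N}$ and $e^{|\cA|\sqrt N}$. By \eqref{eq:mass}, some vector $u^{(N)}$ in this event therefore satisfies
\[
\mu(u^{(N)})\geq e^{-o(N)}\,T_j^2/T_{j-1}.
\]

Let $\tau_{j+1,N}$ be the joint type determined by $u^{(N)}$, and let $v=\lim u^{(N)}$. Then $v_a\geq\zeta_a$ for $a\in\cA$. Since $\mu(u^{(N)})=F(u^{(N)})\,T_{j+1}$, we obtain
\begin{equation}\label{eq:tconv}
t_{j+1}-2t_j+t_{j-1}\geq-\sum_{a\in\cA}\alpha_ag_a,
\qquad\text{where }\
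g_a=\limsup\frac{\log Q_a(u_a^{(N)})^2}{\alpha_aN}.
\end{equation}

\textbf{\emph{Step 3: The new type is nearly a product.}} By Lemma~\ref{lem:hahn}(b) and \eqref{eq:zeta},
\[
g_a\leq C\theta^2\log(1/\theta)\leq r/(2m)
\]
for small $\theta$. Hence \eqref{eq:i2} holds for $j+1$, and in particular $t_{j+1}-t_j\geq r/2$. Some $j$-tuple of type $\tau_{j,N}$ thus has exponentially many extensions of type $\tau_{j+1,N}$. At most $2^jK$ members are $\delta$-biased on one of the $2^j$ classes of this tuple, so some extension is biased on none of them. It follows that $|\tau_{j+1}(a',1)-p\,\tau_j(a')|\leq\delta$ for all $a'\in\{0,1\}^j$. This proves \eqref{eq:i1} for $j+1$, and consequently
\begin{equation}\label{eq:vsmall}
\zeta_a\leq v_a\leq C\delta\qquad\text{for }a\in\cA .
\end{equation}

\textbf{\emph{Step 4: Comparison with the entropy.}} Under $\sigma_{j+1}$, deleting either $X_j$ or $X_{j+1}$ gives the law $\sigma_j$. By the chain rule,
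\begin{equation}\label{eq:Hconv}
H_{j+1}-2H_j+H_{j-1}=\sum_a\alpha_a\big[I(X_j;X_{j+1}|a)-I(X_j;X_{j+1}|Z,a)\big],
\end{equation}
where $a$ denotes the event $(X_1,\ldots,X_{j-1})=a$. The terms with $a\notin\cA$ vanish, since $Z=0$ on these events.

Fix $a\in\cA$. Vary the conditional law of $(X_j,X_{j+1},Z)$ given $a$ by changing the covariance $u$ of $X_j$ and $X_{j+1}$, keeping their marginals and all masses on $\{Z=1\}$ fixed. Call this law $\pi_u$, and let $f_a(u)$ be the corresponding value of the bracket in \eqref{eq:Hconv}. The actual law is $\pi_{v_a}$. At $u=\zeta_a$ the two bits are conditionally independent given $Z$, so the second mutual information attains its minimum value zero there. Hence
\[
f_a(\zeta_a)=G_{p_a}(\zeta_a),\qquad f_a'(\zeta_a)=G_{p_a}'(\zeta_a).
\]
For $u\in[\zeta_a,v_a]$, the four masses $\pi_u(x,x',0)$ are at least $c$, by \eqref{eq:vsmall}. The masses $\pi_u(x,x',1)$ are at most $C\theta$. Therefore
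\[
f_a''(u)=\sum_{x,x'}\Big(\frac1{\pi_u(x,x',0)+\pi_u(x,x',1)}-\frac1{\pi_u(x,x',0)}\Big)\geq-C\theta .
\]
Write $\ell_a=G_{p_a}(\zeta_a)+G_{p_a}'(\zeta_a)(v_a-\zeta_a)$. Taylor's theorem gives
\[
f_a(v_a)\geq\ell_a-C\theta(v_a-\zeta_a)^2 .
\]
On the other hand, Lemma~\ref{lem:hahn}(c), \eqref{eq:zeta} and \eqref{eq:vsmall} give
\[
g_a\leq\ell_a-\frac{c\theta}{\delta}(v_a-\zeta_a)^2 .
\]
We take $\delta$ small enough that $c/\delta\geq C$ for the constants in these two inequalities. Then $f_a(v_a)\geq g_a$. Adding \eqref{eq:tconv} and \eqref{eq:Hconv} shows that the second difference of $t_j+H_j$ is nonnegative. This proves \eqref{eq:i3} for $j+1$ and completes the induction.

\subsection*{Counting Distinct Strings}

Choose joint types $\sigma_{m,N}\to\sigma_m$ that extend $\tau_{m,N}$. Consider the pairs that consist of an $m$-tuple of members and a string $z$, with joint type $\sigma_{m,N}$. By \eqref{eq:i3}, their number is
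\begin{equation}\label{eq:pairs}
\exp\big(N(t_m+H_m)+o(N)\big)\geq\exp\big(N[h(\theta)-m(I_\theta-r)]-o(N)\big).
\end{equation}
The words of each tuple are distinct, because $\tau_m$ has full support. So every string $z$ that occurs is crowded, for large $N$. It remains to bound the number of times that one string is counted.

Let $\varepsilon=(p_1-p_0)/4$, and let $\mathcal D(z)$ be the set of members $x$ with $|x\cap z|\geq(p_1-\varepsilon)\theta N$. For large $N$, every tuple paired with $z$ lies in $\mathcal D(z)$. Fix a tuple, and draw $z$ uniformly among the strings paired with it. Then $z$ is a union of independent uniform subsets of fixed sizes, one in each of the $2^m$ classes of the tuple, and $|z|=\theta N+o(N)$.

Suppose that a member $x$ is not $\delta$-biased on any of these classes. Its density in each class is at most $p+C\delta$, so $\mE|x\cap z|\leq(p_1-3\varepsilon)\theta N$ when $\delta$ and $\theta$ are small and $N$ is large. We use Hoeffding's inequality: a sum of $k$ independent variables in $[0,1]$ exceeds its mean by $\Delta$ with probability at most $e^{-2\Delta^2/k}$, and the same bound holds when groups of the variables are sampled without replacement \cite[Theorems 1 and 4]{hoeffding}. It gives
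\[
\mP\big(x\in\mathcal D(z)\big)\leq e^{-\varepsilon^2\theta N}.
\]
For small $\theta$ we have $r<\varepsilon^2\theta$. By the union bound, with probability at least $1/2$ the set $\mathcal D(z)$ contains only biased members, and so $|\mathcal D(z)|\leq2^mK$.

Thus at least half of the pairs in \eqref{eq:pairs} have $|\mathcal D(z)|\leq2^mK$. Each such string $z$ occurs in at most $(2^mK)^m$ pairs, a number that does not depend on $N$. This proves \eqref{eq:crowded}. \qed

\section{Proof of Theorem \ref{thm:converse}}\label{app:converse}

\textbf{\emph{Step 1: The degraded output.}} Let $(X,Y)$ have law $P\times V$, and let $y_0,y_1,p_0,p_1$ be as in the definition of nondegeneracy. For $\epsilon\in(0,1)$, obtain $B$ from $Y$ by replacing $y_1$ with $y_0$ with probability $\epsilon$, independently of $X$. Put
\[
\omega=\mP(B=y_0),\qquad\theta=\mP(Y=y_1|B=y_0).
\]
Given $B=y_0$, the pair $(X,\mathbf 1\{Y=y_1\})$ has the law of $(X,Z)$ in Section~\ref{sec:crowded}. Given $B\neq y_0$, we have $Y=B$. Hence $H(Y|B)=\omega h(\theta)$ and $I(X;Y)-I(X;B)=\omega I_\theta$. Consider the rate $R=I(X;B)+\omega r$, for which
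\begin{equation}\label{eq:rate}
I(P,V)-R=\omega(I_\theta-r).
\end{equation}
The right side is continuous in $\epsilon$, is positive for small $\epsilon$, and tends to zero as $\epsilon\to0$. So there is $\eta>0$ such that every $R\in(I(P,V)-\eta,I(P,V))$ has this form with $\theta<\theta_0$. Fix such an $R$.

\textbf{\emph{Step 2: Dividing the code into blocks.}} Take a sequence of codes and decoders as in the definition of $E_L(R,P)$. Choose joint types $\pi_n$ with first marginal $P_n$ that converge to the law of $(X,B)$. Let $\mathcal T$ be the set of strings $b\in\cY^n$ whose type is the second marginal of $\pi_n$. For $b\in\mathcal T$, let $\mathcal C_b$ be the set of messages $i$ such that $(x_i,b)$ has joint type $\pi_n$. The average size of $\mathcal C_b$ over $b\in\mathcal T$ is
\[
\overline M=\exp\big(n[R-I(X;B)]+o(n)\big)=\exp\big(n\omega r+o(n)\big).
\]
Divide each $\mathcal C_b$ into disjoint blocks of size $\lfloor\overline M/2\rfloor$, and discard the remainder. At most half of the total is discarded, so there are at least $|\mathcal T|=e^{nH(B)+o(n)}$ blocks in all.

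Restrict the codewords of a block to the $N$ coordinates where $b$ equals $y_0$. Here $N/n\to\omega$, and the restricted words have a common weight. Any choice of one block for each $n$ gives an admissible sequence. Fix $\gamma>0$, and apply Proposition~\ref{prop:main} to a block with the fewest crowded strings. By \eqref{eq:rate}, every block has at least
\begin{equation}\label{eq:block}
\exp\big(n[H(Y|B)-m(I(P,V)-R)]-o(n)\big)
\end{equation}
crowded strings.

\textbf{\emph{Step 3: Counting errors.}} Given a block of $\mathcal C_b$ and one of its crowded strings $z$, form $y$ from $b$ by changing $y_0$ to $y_1$ on the support of $z$. For large $n$, at least $m=L+1$ messages $i$ of the block have $(x_i,y)$ $2\gamma$-typical for $P\times V$. At least one of them is missing from $\mathcal L(y)$. Choose one, and record the triple $(b,i,y)$. The blocks of a given $\mathcal C_b$ are disjoint, and $(b,y)$ determines $z$, so all recorded triples are distinct.

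Below, $\beta(\gamma)$ denotes quantities that tend to zero as $\gamma\to0$. In every recorded triple, the joint type of $(b,y)$ is within $O(\gamma)$ of the law of $(B,Y)$. So a pair $(i,y)$ occurs in at most $\exp(n[H(B|Y)+\beta(\gamma)]+o(n))$ triples. Multiply \eqref{eq:block} by the number of blocks, and use $H(B)+H(Y|B)-H(B|Y)=H(Y)$. The number of distinct recorded pairs $(i,y)$ is then at least
\[
\exp\big(n[H(Y)-m(I(P,V)-R)-\beta(\gamma)]-o(n)\big).
\]
By typicality and $D(V\|W|P)<\infty$, each of them satisfies
\[
W^n(y|x_i)\geq\exp\big(-n[H(Y|X)+D(V\|W|P)+\beta(\gamma)]\big).
\]
Substituting in \eqref{eq:pe}, we obtain
\[
\limsup_{n\to\infty}-\frac1n\log P_e\leq D(V\|W|P)+(m-1)\big(I(P,V)-R\big)+\beta(\gamma).
\]
Letting $\gamma\to0$ proves \eqref{eq:converse}. \qed

\end{document}
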